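\documentclass[leqno,12pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tX}{\widetilde{X}}

\title[Equivariant K\"ahler models]{A short construction of equivariant K\"ahler models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a compact complex manifold carrying a big $(1,1)$-class $[\alpha]$.
Jia and Meng proved that the stabilizer of $[\alpha]$ in $\Aut(X)$ lifts holomorphically
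to a K\"ahler modification of $X$.
We give a shorter proof, in which the K\"ahler form is written down by a formula.
Demailly's regularization theorem is applied once, on $X$, and no current appears afterwards.

The K\"ahler class obtained is invariant.
As an application, the finiteness of the number of components of the stabilizer
reduces to the classical theorem of Lieberman and Fujiki.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a compact complex manifold.
It belongs to \emph{Fujiki's class $\mathcal{C}$} when it is bimeromorphic to a compact K\"ahler manifold.
By Demailly and P\u{a}un \cite[Theorem~3.4]{DP04},
this happens exactly when $X$ carries a big $(1,1)$-class $[\alpha]$.
They obtain a K\"ahler model by regularizing a K\"ahler current in $[\alpha]$
and principalizing the ideal of its singularities.
This ideal depends on the current, so the model need not inherit the symmetries of $X$.

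Meng, Perroni and Zhang \cite[Question~1.4]{MPZ22} asked for a K\"ahler model to which $\Aut(X)$ lifts.
Compact groups had been considered by Verbitsky \cite[Proposition~3.7]{Ver07}.
For the group
\[
	\Aut_{[\alpha]}(X)\coloneqq\{g\in\Aut(X)\mid g^*[\alpha]=[\alpha]\},
\]
which is in general neither compact nor connected,
Jia and Meng proved the following theorem \cite[Theorem~1.1 and Remark~1.2]{JM22}.
The purpose of this note is to give a simpler proof of it.

\begin{theorem}\label{main-thm}
Let $[\alpha]$ be a big $(1,1)$-class on a compact complex manifold $X$.
Then there is a composition $\sigma\colon\tX\to X$ of $\Aut_{[\alpha]}(X)$-equivariant blowups
along smooth centres such that $\tX$ is K\"ahler and the lifted action
$\Aut_{[\alpha]}(X)\times\tX\to\tX$ is holomorphic.
\end{theorem}

Jia and Meng principalize the sum of all translates of the ideal of a K\"ahler current.
They then pull back finitely many translates of the current,
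remove a common divisor using their Siu decompositions,
and perturb them to K\"ahler currents on $\tX$ with no common singular point.
Boucksom's theorem on the non-K\"ahler locus \cite[Theorem~3.17]{Bou04},
which rests on a further regularization, finally shows that a K\"ahler form exists.

Our observation is that positivity can be settled on $X$, before anything is blown up.
Write the potential of a K\"ahler current as $\log F$.
The functions $F$ belonging to a fixed class can be \emph{added},
and adding them adds their ideals.
So one of these ideals is the largest, and it is automatically invariant.
If $F$ is a function with this ideal and $\sigma$ is the canonical principalization, then
\begin{equation}\label{eq-form}
	\sigma^*(\alpha+dd^c\log F)+\eta,
\end{equation}
defined where $F\circ\sigma>0$, extends to a K\"ahler form on $\tX$.
Here $\eta$ is the usual small correction along the exceptional divisors.
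Thus Siu decompositions, the non-K\"ahler locus and Boucksom's theorem are not needed,
nor is any current on $\tX$.

We keep from \cite{JM22} the idea of adding ideals and then principalizing equivariantly.
We also keep the two substantial inputs, regularization and principalization,
which \cite{DP04} already uses when there is no group.
The passage from $F$ to \eqref{eq-form} is the argument of \cite{DP04}.
Adding exponentials of potentials is a standard device (cf.~\cite[Lemma~3.5]{Dem92}),
and our choice of a largest ideal is modelled on Boucksom's choice of a smallest singular locus
in \cite[Theorem~3.17]{Bou04}.

In the algebraic setting, Bakhtary has used sums of base ideals \cite[Section~2]{Bak26a}
and maximal ideals of a prescribed kind \cite{Bak26b}.
By a longer argument, he lifts the whole abstract group $\Aut(X)$ when $X$ is Moishezon
\cite[Corollary~7.2]{Bak26b}.
For the class $\mathcal{C}$, the lifting of $\Aut(X)$ is stated by Kim \cite[Theorem~1.1]{Kim24},
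but a gap in that proof is pointed out in \cite[Section~1.1]{Bak26b}.
We do not use these works, and we make no claim about the whole group.

The class of the form \eqref{eq-form} is invariant.
This also shortens the proof of the first application in \cite{JM22}:
the theorem of Lieberman and Fujiki for K\"ahler classes now suffices,
without its extension to big classes by Dinh, Hu and Zhang \cite{DHZ15}.
We write $\Aut_0(X)$ for the identity component of $\Aut(X)$.

\begin{corollary}[{\cite[Corollary~1.3]{JM22}}]\label{main-cor}
In the situation of Theorem~\ref{main-thm},
the subgroup $\Aut_0(X)$ has finite index in $\Aut_{[\alpha]}(X)$.
\end{corollary}

\section{Preliminaries}

Throughout, $X$ is a compact complex manifold,
$\alpha$ is a smooth closed real $(1,1)$-form on $X$,
and $dd^c\coloneqq\frac{\sqrt{-1}}{2\pi}\partial\overline{\partial}$.
We use the following terms.
\begin{itemize}
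	\item A \emph{Hermitian form} is a smooth positive definite real $(1,1)$-form, closed or not.
	By compactness, any two of them dominate a third.
	\item A \emph{K\"ahler current} is a closed real $(1,1)$-current which dominates a Hermitian form.
	The class $[\alpha]$ is \emph{big} if it contains one.
\end{itemize}
Manifolds in the class $\mathcal{C}$ satisfy the $\partial\overline{\partial}$-lemma
(cf.~\cite[Section~5]{DGMS75}).
So $g^*[\alpha]=[\alpha]$ means that $g^*\alpha=\alpha+dd^cu$ for a smooth real function $u$,
and this can be tested in $H^2(X,\mathbb{R})$.
In particular, $\Aut_{[\alpha]}(X)$ contains $\Aut_0(X)$.
It is thus an open subgroup of the complex Lie group $\Aut(X)$, and it acts holomorphically on $X$.

By an \emph{ideal} we mean a coherent ideal sheaf $\cJ\subseteq\cO_X$
whose zero set $V(\cJ)$ is nowhere dense.
As $X$ is compact, every increasing sequence of ideals is stationary.
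This is the \emph{Noetherian property} (cf.~\cite[Chapter~II, (3.22)]{DemBook}).

\begin{definition}\label{def-type}
Let $\cJ$ be an ideal.
A function $F\colon X\to[0,\infty)$ is \emph{of type $\cJ$} if, near each point,
\begin{equation}\label{eq-type}
	F=\sum_{j,k=1}^n h_{jk}\,f_j\overline{f_k}
	\qquad\text{and}\qquad
	F\geq\delta\sum_{j=1}^n\abs{f_j}^2
\end{equation}
for some generators $f_1,\dots,f_n$ of $\cJ$, smooth complex functions $h_{jk}$ and constant $\delta>0$.
Such an $F$ is smooth, and its zero set is $V(\cJ)$.
\end{definition}

For example, let $\varphi$ have analytic singularities in the sense of \cite[Section~2.1]{Bou02},
so that locally $\varphi=c\log\sum_j\abs{f_j}^2+h$ with $h$ smooth and $(f_j)$ generating $\cJ$.
Then $e^{\varphi/c}=e^{h/c}\sum_j\abs{f_j}^2$ is of type $\cJ$.
Hence the next statement is a weak form of Demailly's theorem
that every big class contains a K\"ahler current with analytic singularities;
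see \cite[Proposition~3.7]{Dem92} and \cite[Section~2]{Bou02}.

\begin{theorem}\label{thm-demailly}
If $[\alpha]$ is big, then there are a constant $c>0$, an ideal $\cJ$
and a function $F$ of type $\cJ$ such that $\alpha+c\,dd^c\log F$ is a K\"ahler current.
\end{theorem}

\begin{remark}
Some accounts of Demailly's theorem record only that the remainder $h$ is bounded,
so we point out that \eqref{eq-type} can also be read off from his formula.
The potential in \cite{Dem92} is $c\log F$ with $F=\sum_\nu\chi_\nu\sum_l\abs{s_{\nu,l}}^2$.
Here the $\chi_\nu\geq0$ are finitely many smooth functions without common zero,
compactly supported in coordinate balls $U_\nu$,
and $(s_{\nu,l})_l$ is an orthonormal basis of a weighted Bergman space on $U_\nu$.
Each basis generates, over $U_\nu$, one and the same multiplier ideal $\cJ$.
This gives the inequality in \eqref{eq-type}.
The series $\sum_l s_{\nu,l}(z)\overline{s_{\nu,l}(\bar w)}$ converges locally uniformly,
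and its terms lie in the ideal generated by the holomorphic functions $f_j(z)\overline{f_k(\bar w)}$.
So does its sum, by Cartan's closure theorem.
Setting $w=\bar z$ gives the equality in \eqref{eq-type}.
\end{remark}

\section{Construction of the K\"ahler model}

This section contains the proof of Theorem~\ref{main-thm}.
We start from canonical principalization, due to Bierstone and Milman
\cite[Theorem~1.10 and Section~13]{BM97}; see also \cite{Wlo09}.

\begin{theorem}\label{thm-BM}
For every ideal $\cJ$ on $X$ there is a finite composition
\[
	\sigma\colon\tX=X_r\longrightarrow\cdots\longrightarrow X_1\longrightarrow X_0=X
\]
of blowups along nowhere dense smooth centres such that $\cJ\cdot\cO_{\tX}$ is invertible,
and such that every $g\in\Aut(X)$ with $g^*\cJ=\cJ$ lifts to each $X_i$ and preserves each centre.
\end{theorem}

Next come two standard facts about a single blowup; for the first, cf.~\cite[Lemma~3.5]{DP04}.

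\begin{lemma}\label{lem-blowup}
Let $\pi\colon Y'\to Y$ be the blowup of a compact complex manifold along a smooth centre $C$,
and let $E\coloneqq\pi^{-1}(C)$.
\begin{enumerate}
	\item If $\omega$ is a Hermitian form on $Y$, then $\pi^*\omega+\eta$ is a Hermitian form
	for some $\epsilon>0$ and some smooth closed real $(1,1)$-form $\eta$ in the class $-\epsilon[E]$.
	\item A holomorphic action of a complex Lie group $G$ on $Y$ which preserves $C$
	lifts to a holomorphic action on $Y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A metric on the normal bundle of $C$ induces a metric on $\cO(-E)|_E=\cO_E(1)$.
Extend it to $\cO(-E)$.
Its curvature form $\rho$ is positive on the fibres of $E\to C$.
The form $\pi^*\omega$ is semipositive, and its null vectors are those tangent to these fibres.
By compactness, $\pi^*\omega+\epsilon\rho>0$ for small $\epsilon>0$.

(2) The automorphism $(g,y)\mapsto(g,g(y))$ of $G\times Y$ preserves $G\times C$.
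So it lifts to the blowup along $G\times C$, which is $G\times Y'$.
The second component of this lift is the required action.
\end{proof}

For a function $F$ of type $\cJ$, consider the smooth closed form
\[
	\theta_F\coloneqq\alpha+dd^c\log F\qquad\text{on }\{F>0\}.
\]
We call $\cJ$ \emph{admissible} if $\theta_F\geq\omega$ on $\{F>0\}$
for some $F$ of type $\cJ$ and some Hermitian form $\omega$ on $X$.
The following lemma is the key step.

\begin{lemma}\label{lem-largest}
If there is an admissible ideal, then there is a largest one, and it is $\Aut_{[\alpha]}(X)$-invariant.
\end{lemma}

\begin{proof}
Let $\cJ$ and $\cJ'$ be admissible, with functions $F$ and $F'$.
We may use the same $\omega$ for both.
Joining the two lists of generators in \eqref{eq-type} shows that $F+F'$ is of type $\cJ+\cJ'$.
On the dense open set $\{FF'>0\}$, put $v\coloneqq\log(F/F')$ and $t\coloneqq F/(F+F')$.
Differentiating $\log(F+F')=\log F'+\log(1+e^v)$ gives
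\[
	\theta_{F+F'}=t\,\theta_F+(1-t)\,\theta_{F'}
	+t(1-t)\,\tfrac{\sqrt{-1}}{2\pi}\,\partial v\wedge\overline{\partial}v\;\geq\;\omega .
\]
By continuity, $\theta_{F+F'}\geq\omega$ on all of $\{F+F'>0\}$.
Hence $\cJ+\cJ'$ is admissible.

By the Noetherian property, we can choose $\cJ$ maximal among the admissible ideals.
Then $\cJ+\cJ'=\cJ$ for every admissible $\cJ'$, so $\cJ$ is the largest one.

Let $g\in\Aut_{[\alpha]}(X)$ and write $g^*\alpha=\alpha+dd^cu$.
The function $F_g\coloneqq e^u\cdot(F\circ g)$ is of type $g^*\cJ$,
and $\theta_{F_g}=g^*\theta_F\geq g^*\omega$.
So $g^*\cJ$ is admissible, whence $g^*\cJ\subseteq\cJ$.
The same holds for $g^{-1}$, and therefore $g^*\cJ=\cJ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Put $G\coloneqq\Aut_{[\alpha]}(X)$.
Take $c$ from Theorem~\ref{thm-demailly} and replace $\alpha$ by $\alpha/c$.
This does not change $G$, and now an admissible ideal exists.
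Let $\cJ$ be the largest one, with $\theta_F\geq\omega$,
and let $\sigma\colon\tX\to X$ be its principalization from Theorem~\ref{thm-BM}.
By Lemma~\ref{lem-largest}, $G$ preserves $\cJ$ and hence all the centres.
Apply Lemma~\ref{lem-blowup} to the blowups one after another.
We find that $G$ lifts holomorphically to $\tX$,
and that $\sigma^*\omega+\eta>0$ for a smooth closed real $(1,1)$-form $\eta$ on $\tX$.

Near any point of $\tX$, let $s$ generate $\cJ\cdot\cO_{\tX}$.
In the notation of \eqref{eq-type}, we have $f_j\circ\sigma=s\,a_j$
for holomorphic functions $a_j$ without common zero.
Thus
\[
	F\circ\sigma=\abs{s}^2P,\qquad\text{where}\quad
	P\coloneqq\sum_{j,k}(h_{jk}\circ\sigma)\,a_j\overline{a_k}\;\geq\;\delta\sum_j\abs{a_j}^2>0 .
\]
(The lower bound holds where $s\neq0$ by \eqref{eq-type}, and then everywhere by continuity.)
Where $s\neq0$, the function $\log\abs{s}^2$ is pluriharmonic, so
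\[
	\sigma^*\theta_F=\sigma^*\alpha+dd^c\log P .
\]
The right-hand side is smooth across $\{s=0\}$.
Hence $\sigma^*\theta_F$ extends from the dense open set $\{F\circ\sigma>0\}$
to a smooth closed form $\theta$ on $\tX$, and $\theta\geq\sigma^*\omega$ by continuity.
The closed form $\theta+\eta$ dominates $\sigma^*\omega+\eta>0$, so it is a K\"ahler form.
\end{proof}

\section{Finiteness of group components}

We keep the notation of the last proof and deduce Corollary~\ref{main-cor} from two classical results.
\begin{itemize}
	\item If $\kappa$ is a K\"ahler class on a compact manifold $Y$,
	then $\Aut_0(Y)$ has finite index in $\Aut_\kappa(Y)$
	(Lieberman \cite[Proposition~2.2]{Lie78}, Fujiki \cite[Theorem~4.8]{Fuj78}).
	\item If $Y\to X$ is a bimeromorphic holomorphic map of compact manifolds,
	then the action of $\Aut_0(Y)$ descends to a holomorphic action on $X$
	(Blanchard's lemma, cf.~\cite[\S~2.4]{Akh95}).
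\end{itemize}

\begin{proof}[Proof of Corollary~\ref{main-cor}]
Write $\cJ\cdot\cO_{\tX}=\cO(-D)$.
The local functions $P$ define a metric on $\cO(D)$ with curvature form $-dd^c\log P$.
So the K\"ahler class constructed above is
\[
	\kappa\coloneqq[\theta+\eta]=\sigma^*[\alpha]-[D]-\sum_{i=1}^r\epsilon_i[E_i],
\]
where $\epsilon_i>0$ and $E_i$ is the total transform of the exceptional divisor of the $i$-th blowup.
Each term is $G$-invariant, so lifting defines a homomorphism $G\to\Aut_\kappa(\tX)$.
The preimage of $\Aut_0(\tX)$ has finite index in $G$ by the theorem of Lieberman and Fujiki.
It is contained in $\Aut_0(X)$ by Blanchard's lemma.
\end{proof}

\end{document}
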